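\documentclass[letterpaper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\hw}{\hat\omega}
\newcommand{\trho}{\tilde\rho}
\newcommand{\vf}{\varphi}
\newcommand{\Q}{Q_\omega^n}
\newcommand{\Ran}{\mathcal R_n}
\newcommand{\En}{\mathcal E}
\newcommand{\Ber}{\mathrm{Ber}}

\title{Limit Laws for the Maximal Displacement of Bridges\\ in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_n$ be the maximal displacement of a transient random walk in a random environment on $\Z$, under the quenched law conditioned on a return to the origin at time $2n$. Gantert and Peterson proved that $M_n=n^{\kappa/(\kappa+1)+o(1)}$ in nestling environments. For marginally nestling and non-nestling environments whose smallest drift has probability $\alpha>0$, they conjectured that $M_n$ is of order $n/(\ln n)^2$.

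We disprove this conjecture: the order is $n/(\ln n)^3$. For an explicit constant $C$, the integer part of $CM_n(\ln n)^3/n$ has a geometric limit law, although the variable itself need not converge in law. If the atom is replaced by a polynomial tail, the order is $n(\ln\ln n)^2/(\ln n)^3$ and the limit law is exponential. In both situations we find sharp almost sure bounds. In the nestling case we show that the order is exactly $n^{\kappa/(\kappa+1)}$, and we identify the limit law for non-lattice environments.
\end{abstract}

\section{Introduction.}

A nearest-neighbor random walk on $\Z$ with constant drift forgets that drift when it is pinned at the origin at time $2n$. All closed paths of that length are equally likely, and the largest distance from the origin, divided by $\sqrt n$, has a non-degenerate limit law. In this paper we find the corresponding scale and limit law when the drift varies randomly from site to site. The question goes back to Benjamini and was first studied by Gantert and Peterson \cite{GP}.

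An environment is a sequence $\w=(\w_x)_{x\in\Z}\in(0,1)^\Z$, chosen according to a law $P$ with expectation $E_P$. Given $\w$, the random walk in random environment (RWRE) is the Markov chain $(X_k)$ which steps from $x$ to $x+1$ with probability $\w_x$ and to $x-1$ otherwise. Its \emph{quenched} law when started at $x$ is $P_\w^x$, with expectation $E_\w^x$, and $P_\w=P_\w^0$. We study
\[
M_n:=\max_{k\le 2n}|X_k|\qquad\text{under}\qquad \Q:=P_\w(\,\cdot\mid X_{2n}=0).
\]
Put $\rho_x=(1-\w_x)/\w_x$. The following two assumptions are always in force.

\begin{asm}\label{A1}
The $\w_x$ are i.i.d.\ and not constant, and $P(c\le\w_0\le1-c)=1$ for some $c>0$.
\end{asm}
\begin{asm}\label{A2}
$E_P\ln\rho_0<0$.
\end{asm}

The walk is then transient to the right \cite{So}. Let $\w_{\min}$ be the essential infimum of $\w_0$. The environment is called nestling, marginally nestling or non-nestling according as $\w_{\min}$ is less than, equal to or greater than $1/2$. We work under one of two further assumptions.

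\begin{asm}\label{A3}
$\w_{\min}<1/2$.
\end{asm}
\begin{asm}\label{A4}
$\w_{\min}\ge1/2$, and one of the following holds:
\begin{itemize}
\item[\textup{(A)}] $\alpha:=P(\w_0=\w_{\min})>0$;
\item[\textup{(R)}] $v\mapsto P(\w_0\le\w_{\min}+v)$ is regularly varying at $0$ with index $b>0$.
\end{itemize}
\end{asm}

Under Assumption \ref{A3}, let $\kappa>0$ solve $E_P\rho_0^\kappa=1$. Using the moderate deviation estimates of \cite{FGP}, Gantert and Peterson showed that $M_n=n^{\kappa/(\kappa+1)+o(1)}$. In case (A), building on \cite{PP}, they showed that $n^{1-\e}\le M_n\le n/(\ln n)^{2-\e}$; for $\w_{\min}>1/2$ they also required $\w_{\min}$ to be isolated in the support of $\w_0$. They conjectured \cite[Conjecture 5.1]{GP} that in case (A), for every $\beta>2$,
\begin{equation}\label{conj}
\Q\big(M_n\ge n/(\ln n)^\beta\big)\to1\quad\text{in $P$-probability}.
\end{equation}
We know of no later improvement of these bounds.

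Our results are as follows. In case (A), with no condition on the support, $M_n(\ln n)^3/n$ is tight in $(0,\infty)$. Thus \eqref{conj} holds if $\beta>3$, and it turns out to fail if $\beta\le3$. After multiplication by an explicit constant, the integer part of $M_n(\ln n)^3/n$ has a geometric limit law. In case (R), which includes uniform distributions, the scale is $n(\ln\ln n)^2/(\ln n)^3$ and the limit law is exponential (see Theorem \ref{main} for both cases). In a fixed environment, $M_n$ oscillates between $n/(\ln n)^{4+o(1)}$ and $\ln\ln n$ times its typical scale (Theorem \ref{as}). In the nestling case $M_n/n^{\kappa/(\kappa+1)}$ is tight in $(0,\infty)$, and it has an explicit limit law if $\ln\rho_0$ is non-lattice (Theorem \ref{nest}). We also obtain asymptotics for $P_\w(X_{2n}=0)$.

The exponent $3$ has a simple heuristic explanation. The bridge travels to a run of about $L\asymp\ln n$ sites of minimal drift and waits there, at a logarithmic cost of order $n/L^2$. Going a constant factor further finds a run which is longer by one site. This saves only order $n/L^3$, while the cost of the journey is proportional to its length.

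The same balance was found by Sznitman \cite{Sz} for Brownian motion in a Poissonian potential, which in one dimension is pinned at distance of order $t/(\ln t)^3$. We borrow from his work the idea of minimizing a travel cost plus a principal eigenvalue. Poisson limits of such variational problems appear, for instance, in the work of Poisat and Simenhaus \cite{PoS} on renewal obstacles. The description of nestling environments by independent deep traps is familiar from \cite{ESZ,PS}, and the use of Pr\"ufer phases near a spectral edge from the theory of Lifshitz tails \cite{SB}. The main new ingredient here is a ratio limit theorem for the lower tail of the principal eigenvalue (Proposition \ref{ratio}). It gives the limit laws without requiring sharp asymptotics for that tail.

Section \ref{secvar} reduces the problem to eigenvalue estimates. Section \ref{secnest} treats the nestling case, and Section \ref{secnon} treats the other two cases together. Section \ref{secfurther} shows by examples that neither the passage to integer parts nor the regularity in Assumption \ref{A4} can simply be omitted.

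We end with some notation. Intervals are intervals of $\Z$, $|I|$ is the cardinality of $I$, and $T_x$ is the hitting time of $x$. Positive constants $c,C$ may change from line to line. We write $\Q(A_n)\Rightarrow\Ber(g)$ if, under $P$, the random variable $\Q(A_n)$ converges in law to a Bernoulli variable of mean $g$. This says that $E_P\Q(A_n)\to g$ and that, in the limit, the environment alone decides whether $A_n$ occurs. We say that $M_n/r_n$ is \emph{tight in $(0,\infty)$} if
\[
\lim_{A\to\infty}\limsup_{n\to\infty}E_P\Q\big(M_n/r_n\notin[1/A,A]\big)=0.
\]

\section{Reduction to a variational problem}\label{secvar}

In this section either Assumption \ref{A3} or Assumption \ref{A4} holds. Let $p=\w_{\min}\vee\frac12$, $q=1-p$ and $\trho_x=p\rho_x/q$. Fix $a\in(0,1]$ with $E_P\trho_0^{\,a}<1$, taking $a=1$ if $\w_{\min}\ge1/2$. Define
\begin{equation}\label{mu}
F_x=E_\w^x\big[(4pq)^{-T_{x+1}/2}\big],\qquad \mu=-E_P\ln\rho_0-2E_P\ln F_0 .
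\end{equation}
If $\w_{\min}\le1/2$, then $F_x=1$ and $\mu=|E_P\ln\rho_0|$. Otherwise, coupling with the walk in the constant environment $p$ gives $1\le F_x\le\sqrt{p/q}$.

We first remove the exponential decay of the return probability by a Doob transform, a variant of the change of environment in \cite[Section 4]{GP}. Let $\hw_x=\w_x/(2\sqrt{pq}\,F_x)$. Conditioning on the first step shows that $1-\hw_x=(1-\w_x)F_{x-1}/(2\sqrt{pq})$. Thus $\hw$ is ergodic and uniformly elliptic, and
\[
\hat\rho_x:=\frac{1-\hw_x}{\hw_x}=\rho_xF_{x-1}F_x\le\trho_x,\qquad \mu=-E_P\ln\hat\rho_0>0 .
\]
Let $H$ be the symmetric matrix whose only non-zero entries are
\[
H(x,x+1)=H(x+1,x)=\sqrt{\frac{\w_x(1-\w_{x+1})}{4pq}}=\sqrt{\hw_x(1-\hw_{x+1})}.
\]
A closed path crosses each edge equally often in both directions. Its $P_{\hw}$-probability is therefore the product of the entries of $H$ along it. If its length is $2n$, its $P_\w$-probability is $(4pq)^n$ times this product. In particular, $\w$ and $\hw$ have the same bridges.

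For a finite interval $I$, let $H_I$ be the restriction of $H$ to $I$ and let $\lambda(I)=-\ln\|H_I\|$. This quantity decreases as $I$ grows, and it depends only on $(\w_x)_{x\in I}$. Define conductances by $\gamma_0=1$ and $\gamma_{x-1}/\gamma_x=\hat\rho_x$, and let $\bar\gamma_x=\gamma_{x-1}+\gamma_x$ be the reversible measure of the walk in $\hw$. Almost surely $\ln\gamma_x=\mu x+o(|x|)$. The Rayleigh formula reads
\begin{equation}\label{ray}
1-e^{-\lambda(I)}=\min_{f\ne0,\ \mathrm{supp}f\subset I}\frac{\En(f)}{\sum_x\bar\gamma_xf(x)^2},\qquad \En(f)=\sum_x\gamma_x\big(f(x+1)-f(x)\big)^2 .
\end{equation}

Call $I$ \emph{admissible} if $0\in I\subset[-n,n]$ and $|I|\ge2$. The range $\Ran=\{X_k:k\le2n\}$ of a bridge is admissible. We show that it nearly minimizes
\[
\Psi_n(I)=2n\lambda(I)+\mu|I|.
\]

\begin{lem}\label{var}
For $P$-a.e.\ $\w$, every $\e\in(0,1)$, all large $n$ and all admissible $I$,
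\begin{align}
\ln P_{\hw}(X_{2n}=0)&\ge-\Psi_n(I)-\e|I|-n^\e,\label{lb}\\
\ln P_{\hw}(X_{2n}=0,\ \Ran=I)&\le-\Psi_n(I)+\e|I|+n^\e.\label{ub}
\end{align}
Consequently, with $\Q$-probability tending to $1$,
\begin{equation}\label{min}
\Psi_n(\Ran)-\e|\Ran|\le\Psi_n(J)+\e|J|+3n^\e\quad\text{for all admissible }J.
\end{equation}
\end{lem}

\begin{proof}
Write $I=[u,v]$ and $\lambda=\lambda(I)$. Let $\psi$ be the positive unit eigenvector of $H_I$, and choose $y$ with $\psi(y)^2\ge1/|I|$. The function $\psi/\sqrt{\bar\gamma}$ is superharmonic for the walk in $\hw$ killed outside $I$. Hence
\[
P_{\hw}(X_{2n}=0)\ge e^{-2n\lambda}\psi(0)^2\ge e^{-2n\lambda}\frac{\bar\gamma_0}{|I|\bar\gamma_y}P_{\hw}(T_y<T_{u-1}\wedge T_{v+1})^2 .
\]
If $y\ge0$, the last probability is at least $\gamma_{-1}^{-1}/\sum_{i\ge-1}\gamma_i^{-1}>0$. If $y<0$, it is at least $1/\sum_{i=y}^0\gamma_i^{-1}=e^{-\mu|y|+o(|y|)}$. In both cases \eqref{lb} follows.

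If $|I|\le n^{\e/2}$, then \eqref{ub} follows from $H_I^{2n}(0,0)\le e^{-2n\lambda}$. Any other admissible $I$ contains $[0,n^{\e/3}]$ or $[-n^{\e/3},0]$. We claim that, uniformly over these $I$,
\begin{equation}\label{small}
\lambda^a\ln n\to0 .
\end{equation}
By the Borel--Cantelli Lemma, both of these intervals eventually contain a stretch of the following kind. Under Assumption \ref{A3}, it consists of $\lfloor c\ln n\rfloor$ sites with $\rho_x\le1-c$ followed by as many with $\rho_x\ge1+c$. Using its indicator in \eqref{ray} gives $\lambda\le n^{-c'}$ for some $c'>0$. Under Assumption \ref{A4}, it consists of $k=\lfloor(\ln n)^{3/4}\rfloor$ sites with $\w_x\le p+k^{-2}$, a pattern of probability $n^{-o(1)}$. On it $H(x,x+1)\ge\frac12-Ck^{-2}$, and so $\lambda\le Ck^{-2}$. This proves \eqref{small}.

Let $G_z=(1-zH_I)^{-1}$ and take $z=1\vee e^{\lambda-1/n}$, so that $z\le1+2\lambda$. Rotating a closed path so that it starts at $u$, we obtain
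\begin{equation}\label{rot}
P_{\hw}(X_{2n}=0,\ \Ran=I)\le2n\sum_{k=0}^{2n}H_I^k(u,v)H_I^{2n-k}(v,u)\le2n\,e^{2-2n\lambda}G_z(u,v)^2 .
\end{equation}
The killed walk makes at most $1/\hw_v$ visits to $v$ on average. Therefore $G_1(u,v)^2\le C\bar\gamma_u/\bar\gamma_v=e^{-\mu|I|+o(|I|)}$, which settles the case $z=1$. If $z>1$, let $\Lambda_i$ be the eigenvalues of $H_I$. Cramer's rule gives
\[
\frac{G_z(u,v)}{G_1(u,v)}=z^{v-u}\prod_i\frac{1-\Lambda_i}{1-z\Lambda_i}.
\]
Each factor in the product is at most $4n$, and it is at most $\exp\{4\lambda/(1-\Lambda_i)\}$ if $1-\Lambda_i\ge4\lambda$. Thus the logarithm of the product is at most
\[
(4\lambda)^a\ln(4n)\sum_i(1-\Lambda_i)^{-a}\le(4\lambda)^a\ln(4n)\sum_{x\in I}G_1(x,x)^a,
\]
where we applied Jensen's inequality to the spectral measure at each $x$. Now
\[
G_1(x,x)\le\bar\gamma_x\sum_{i\ge x}\gamma_i^{-1}\le C(1+\trho_{x+1}+\trho_{x+1}\trho_{x+2}+\cdots),
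\]
and the right side has a finite moment of order $a$. By the ergodic theorem and \eqref{small}, $G_z(u,v)\le e^{o(|I|)}G_1(u,v)$. Together with \eqref{rot} this proves \eqref{ub}. Since there are at most $(n+1)^2$ admissible intervals, \eqref{min} follows.
\end{proof}

Next we show that $\lambda(I)$ is determined by a short piece of $I$. From now on,
\[
\ell=\lceil\ln n\rceil^2,\qquad m=\ell^3.
\]
Let $\Omega_n$ be the event that $\trho_{i+1}\cdots\trho_k<e^{-2c_0(k-i)}$ whenever $|i|\le n$ and $k\ge i+\ell$. For a small fixed $c_0>0$, Chebyshev's inequality gives $P(\Omega_n^c)\le Cne^{-c\ell}$. Enlarging the probability space, let $\Gamma\ge1$ be a geometric variable of mean $m$ independent of $\w$, and set
\[
N_n(t)=\frac1mP\big(\lambda([1,\Gamma])\le t\big).
\]

\begin{lem}\label{loc}
Let $n$ be large. On $\Omega_n$, every interval $I\subset[-n,n]$ contains an interval $B$ with $|B|\le2\ell^2$ and $\lambda(B)\le(1+C/\ell)\lambda(I)$. Moreover, if $I\subset[-n,n]$ and $|I|\ge m^2$, then
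\begin{equation}\label{comp}
P(\lambda(I)\le t)\le4|I|N_n\big((1+C/\ell)t\big)+n^{-2},\qquad
P(\lambda(I)>t)\le e^{-|I|N_n(t)/2}+n^{-2}.
\end{equation}
\end{lem}

\begin{proof}
Call $x$ good if $\gamma_x/\gamma_k\le e^{-2c_0(k-x)}$ for all $k\ge x$. On $\Omega_n$, if $|i|\le n$, a maximizer of $e^{2c_0k}/\gamma_k$ over $k\ge i$ is good and lies in $[i,i+\ell)$. Suppose that $|I|>2\ell^2$. Let $f\ge0$ be a minimizer in \eqref{ray}, and put $e_k=\gamma_k(f(k+1)-f(k))^2$. For good $x$,
\[
\gamma_xf(x)f(x+1)\le\Big(\sum_{k\ge x}\sqrt{e_k\gamma_x/\gamma_k}\Big)^2\le C\sum_{k\ge x}e^{-c_0(k-x)}e_k .
\]
The sum of the left side over all good $x$ is therefore at most $C\En(f)$.

Divide $I$ into windows of $\ell^2$ sites and a shorter remainder. Each window contains at least $\ell$ good sites. Choose the one with the smallest value of $\gamma_xf(x)f(x+1)$, and cut the edge $\{x,x+1\}$. The resulting pieces $B$ have at most $2\ell^2$ sites, and
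\[
\sum_B\En(f\mathbf 1_B)=\En(f)+2\sum_{\text{cuts}}\gamma_xf(x)f(x+1)\le(1+C/\ell)\En(f).
\]
Since $\lambda(I)\le C$ by ellipticity, the first claim follows from \eqref{ray}.

For \eqref{comp}, divide $\Z$ into \emph{blocks} by cutting each edge independently with probability $1/m$. A given site is the left endpoint of a block with $\lambda\le t$ with probability $N_n(t)$. Given $\w\in\Omega_n$, with probability $1-o(1)$ the piece $B$ lies in a single block which starts within distance $m^2$ of $I$. A first moment bound gives the first inequality. The first $\lceil|I|/2m\rceil$ blocks starting at or after $\min I$ are i.i.d., and they lie in $I$ except with probability $e^{-cm}$. This gives the second inequality.
\end{proof}

Given a spatial scale $r_n$ and a centering $t_n\ge0$, we write
\begin{equation}\label{scal}
\tau_n=\frac{\mu r_n}{2n},\qquad \xi_n(I)=\frac{\lambda(I)-t_n}{\tau_n},\qquad \nu_n(u)=r_nN_n(t_n+\tau_nu).
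\end{equation}
Then $\Psi_n(I)=2nt_n+\mu r_n\big(\xi_n(I)+|I|/r_n\big)$.

\begin{prop}\label{poi}
Suppose that $n^c\le r_n=o(n)$, that $t_n=O(\tau_n\ln n)$, and that
\begin{equation}\label{far}
\lim_{A\to\infty}\limsup_{n\to\infty}\sum_{A\le k\le3n/r_n}k\,\nu_n(-k/4)=0 .
\end{equation}
Let $\nu$ be a finite, non-decreasing, right-continuous function with $\nu(\infty)=\infty$ and $\Phi(w):=2\int_{-\infty}^w\nu(u)\,du<\infty$. Suppose that along a subsequence $\nu_n\to\nu$ at the continuity points of $\nu$. Then along this subsequence, for every $x>0$,
\[
\Q(M_n>xr_n)\Rightarrow\Ber(g_\nu(x)),\qquad g_\nu(x)=\int_\R2\nu(w-x)e^{-\Phi(w)}\,dw ,
\]
and $-(\ln P_{\hw}(X_{2n}=0)+2nt_n)/(\mu r_n)$ converges in law to a variable with tail function $e^{-\Phi}$. The function $g_\nu$ is the tail of a probability distribution on $(0,\infty)$.
\end{prop}

\begin{proof}
Let $\Pi$ be a Poisson process of points $(z,u)\in\R^2$ with intensity $dz\,d\nu(u)$. The mean number of points with $|z|>x$ and $u+|z|\le w$ is $\Phi(w-x)$. Hence $u+|z|$ has a unique minimizer $(z^*,u^*)$ in $\Pi$. We have $z^*\ne0$ almost surely, and $|z^*|>x$ with probability $g_\nu(x)$.

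Number the blocks from the previous proof as $B_i$, with $0\in B_0$. The blocks with $i\ne0$ are i.i.d., and $P(\xi_n(B_1)\le u)=\nu_n(u)m/r_n$. By the Poisson limit theorem and the law of large numbers for their lengths, the points $(\min B_i/r_n,\xi_n(B_i))$, $i\neq0$, converge to $\Pi$ on $\R\times[-\infty,\infty)$. By \eqref{comp}, the block containing a prescribed site has $\xi_n\to\infty$ in probability.

For a deterministic interval $I$, $\lambda(I)$ is at most the minimum of $\lambda$ over the blocks inside $I$. As in the previous proof, with probability $1-o(1)$ some block meeting $I$ has $\lambda\le(1+C/\ell)\lambda(I)$. Since $t_n/(\ell\tau_n)\to0$, it follows that
\begin{equation}\label{fdd}
\xi_n([-yr_n,y'r_n])\to\min\{u:(z,u)\in\Pi,\ -y\le z\le y'\}
\end{equation}
in law, jointly for finitely many pairs $y,y'\ge0$ with $y+y'>0$.

We next exclude long intervals. Suppose that an admissible $I$ with $k-1<|I|/r_n\le k$ has $\xi_n(I)\le-|I|/2r_n$. Then $\xi_n([-kr_n,kr_n]\cap[-n,n])\le-(k-1)/2$. For $k\ge6$ this has probability at most $Ck\nu_n(-k/4)+n^{-2}$, by \eqref{comp}. So by \eqref{far}, for large $A$ and $n$, with probability close to $1$,
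\begin{equation}\label{long}
\xi_n(I)+|I|/r_n\ge|I|/2r_n\quad\text{for all admissible $I$ with }|I|>Ar_n.
\end{equation}

Let $Y_n^-$ be the minimum of $\xi_n(I)+|I|/r_n$ over the admissible $I\subset[-xr_n,xr_n]$, and let $Y_n^+$ be the minimum over the other admissible $I$. Round the endpoints of $I$ outward to a grid of mesh $\eta r_n$, where $x/\eta$ is an integer. This increases the functional by at most $2\eta+o(1)$. Using \eqref{fdd} and \eqref{long}, and letting $\eta\to0$ and $A\to\infty$, we see that $(Y_n^-,Y_n^+)$ converges in law to
\[
Y^-=\min\{u+|z|:(z,u)\in\Pi,\ |z|\le x\},\qquad Y^+=\min\{u+(|z|\vee x):(z,u)\in\Pi\}.
\]
Almost surely $|z^*|\ne x$. We have $Y^+<Y^-$ if $|z^*|>x$, and $Y^-<Y^+$ if $|z^*|<x$.

Finally, \eqref{min} and \eqref{long} show that $|\Ran|/r_n$ is tight, as is the rescaled length of a minimizing interval. Since $\e$ in \eqref{min} is arbitrary, $\xi_n(\Ran)+|\Ran|/r_n-(Y_n^-\wedge Y_n^+)\to0$ in probability. Hence $\Q(M_n>xr_n)-\mathbf 1\{Y_n^+<Y_n^-\}\to0$ in $P$-probability, which proves the first assertion. In the same way, \eqref{lb} and \eqref{ub} show that the normalized logarithm of the return probability converges in law to $u^*+|z^*|$.
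\end{proof}

\section{Case I: Nestling environment}\label{secnest}

In this section Assumption \ref{A3} holds, so that $\hw=\w$ and $\mu=|E_P\ln\rho_0|$. Let
\[
R_x=1+\rho_{x+1}+\rho_{x+1}\rho_{x+2}+\cdots,\qquad R=R_0.
\]
We use two classical facts. First, $cy^{-\kappa}\le P(R>y)\le Cy^{-\kappa}$ for $y\ge1$. Second, if $\ln\rho_0$ is non-lattice, that is, not supported by $h\Z$ for any $h>0$, then $y^\kappa P(R>y)$ converges to a constant $C_K>0$. See Kesten \cite{Ke73} and Goldie \cite{Go}, and Grincevi\v{c}ius \cite{Gr} for the lattice case. The first fact shows that $C_\Delta:=E_P[R^\kappa-(R-1)^\kappa]$ is finite.

\begin{thm}\label{nest}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold.
\begin{itemize}
\item[\textup{(a)}] $M_n/n^{\kappa/(\kappa+1)}$ is tight in $(0,\infty)$.
\item[\textup{(b)}] Suppose that $\ln\rho_0$ is non-lattice, and let $r_n=\big(\frac{\kappa+1}{2C_KC_\Delta}\big)^{1/(\kappa+1)}(n/\mu)^{\kappa/(\kappa+1)}$. For every $x>0$,
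\[
\Q(M_n>xr_n)\Rightarrow\Ber\Big((\kappa+1)\int_x^\infty(w-x)^\kappa e^{-w^{\kappa+1}}dw\Big),
\]
and $P\big(-\ln P_\w(X_{2n}=0)>x\mu r_n\big)\to e^{-x^{\kappa+1}}$.
\item[\textup{(c)}] There is a constant $C$ such that for every $\beta>1$,
\[
\lim_{n\to\infty}\Q\Big((\ln n)^{-\beta}\le\frac{M_n}{n^{\kappa/(\kappa+1)}}\le C(\ln\ln n)^{1/(\kappa+1)}\Big)=1,\qquad P\text{-a.s.}
\]
\end{itemize}
\end{thm}

The proof rests on the following tail estimate.

\begin{lem}\label{tail}
If $t=n^{-1/(\kappa+1)+o(1)}$, then $ct^\kappa\le N_n(t)\le Ct^\kappa$ for large $n$. In the non-lattice case, $N_n(t)\sim C_KC_\Delta(2t)^\kappa$.
\end{lem}

\begin{proof}
Put $y=1/(2t)$. Let $W_0=0$ and $W_x=\rho_x(1+W_{x-1})=\sum_{i=0}^{x-1}\gamma_i/\gamma_x$. The laws of $W_x$ increase stochastically to that of $R-1$. Let $\sigma$ be the first $x$ with $W_x>y^{2/3}$. Then $W_\sigma\le Cy^{2/3}$ and $P(\sigma\le k)\le Cky^{-2\kappa/3}$.

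Let $\Delta(w)=(1+w)^\kappa-w^\kappa$. Since $E_P\rho_0^\kappa=1$, optional stopping gives
\[
E_PW_{\sigma\wedge k}^\kappa=\sum_{i<k}E_P[\Delta(W_i);\sigma>i].
\]
The $\Delta(W_i)$ are uniformly integrable and their means tend to $C_\Delta$. Also $E_P[W_k^\kappa;\sigma>k]\le E_P(R\wedge y)^\kappa=O(\ln n)$. Therefore
\begin{equation}\label{stop}
E_P[W_\sigma^\kappa;\sigma\le k]\sim C_\Delta k\quad\text{uniformly for }\ell\le k\le\ell^4 .
\end{equation}

Now let $\ell^2\le k\le\ell^4$ and $\lambda=\lambda([1,k])$. We compare $1/\lambda$ with $2W_\sigma R_\sigma$. Bounding the norm of $(1-H_{[1,k]})^{-1}$ by its trace, we get
\[
\frac1\lambda\le\sum_{x=1}^k\bar\gamma_x\sum_{i=x}^k\gamma_i^{-1}\le k+2\sum_{x=1}^kW_x .
\]
For $x\ge\sigma$ we have $W_x=W_\sigma\rho_{\sigma+1}\cdots\rho_x+W'_x$, where $W'$ is the recursion restarted from $0$ at $\sigma$. The probability that both $W$ and $W'$ exceed $y^{2/3}$ by time $k$ is $O(k^2y^{-4\kappa/3})=o(y^{-\kappa})$. Outside this event,
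\begin{equation}\label{trace}
1/\lambda\le2W_\sigma R_\sigma\mathbf 1\{\sigma\le k\}+o(y).
\end{equation}

Conversely, suppose that $\Omega_n$ occurs and $\ell<\sigma\le k-\ell$. In \eqref{ray} take $f=1$ on $[1,\sigma]$, with $f$ harmonic between $\sigma$ and $k+1$. Both $\gamma_0/\gamma_\sigma$ and $\sum_{i>k}\gamma_\sigma/\gamma_i$ are $O(e^{-2c_0\ell})=o(1/y)$, so
\begin{equation}\label{test}
1-e^{-\lambda}\le\frac{\gamma_0/\gamma_\sigma+\big(\sum_{i=\sigma}^k\gamma_\sigma/\gamma_i\big)^{-1}}{2W_\sigma-\gamma_0/\gamma_\sigma}\le\frac{1+o(1)}{2W_\sigma R_\sigma}+o(1/y).
\end{equation}

The variable $R_\sigma$ is a copy of $R$ independent of $(\sigma,W_\sigma)$, and $y/W_\sigma\to\infty$ uniformly. In the non-lattice case, \eqref{stop}, \eqref{trace} and \eqref{test} thus give $P(\lambda\le t)\sim C_KC_\Delta ky^{-\kappa}$, uniformly in $k$. In general they give the same estimate up to constant factors. It remains to average over $k=\Gamma$. Values above $\ell^4$ have probability at most $e^{-\ell}$. By monotonicity, values below $\ell^2$ contribute $O(\ell^2y^{-\kappa})=o(my^{-\kappa})$.
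\end{proof}

\begin{proof}[Proof of Theorem \ref{nest}]
In the lattice case put $r_n=n^{\kappa/(\kappa+1)}$. Take $t_n=0$ in \eqref{scal}, so that \eqref{far} is trivial. By Lemma \ref{tail} and Helly's theorem, every subsequence has a further subsequence along which $\nu_n\to\nu$, with $cu_+^\kappa\le\nu(u)\le Cu_+^\kappa$. In the non-lattice case $\nu(u)=\frac{\kappa+1}2u_+^\kappa$. Parts (a) and (b) follow from Proposition \ref{poi}.

For (c), write $r=r_{2^k}$, $\xi=\xi_{2^k}$ and $w_k=C_1(\ln k)^{1/(\kappa+1)}$, and let $1<\beta'<\beta$. By \eqref{comp} and Lemma \ref{tail},
\begin{align*}
P\big(\xi([0,w_kr])>w_k\big)&\le e^{-cw_k^{\kappa+1}}+4^{-k},\\
P\big(\xi([-k^{-\beta'}r,k^{-\beta'}r])\le6w_k\big)&\le Ck^{-\beta'}w_k^\kappa+4^{-k}.
\end{align*}
Both bounds are summable if $C_1$ is large, so almost surely neither event occurs for large $k$. For $2^{k-1}<n\le2^k$ we have $\Psi_n(I)=\mu r\big(2^{-k}n\,\xi(I)+|I|/r\big)$. Hence \eqref{min}, with $J=[0,w_kr]$ and small $\e$, gives $\xi(\Ran)+|\Ran|/r\le6w_k$. This implies $k^{-\beta'}r<M_n\le6w_kr$.
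\end{proof}

\section{Cases II and III: Marginally nestling and non-nestling environments}\label{secnon}

In this section Assumption \ref{A4} holds, so that $p=\w_{\min}$. Let $j=1$ if $p=1/2$ and $j=2$ if $p>1/2$. With $\mu$ as in \eqref{mu}, put
\[
s=s_n=\begin{cases}|\ln\alpha|&\text{in case (A)},\\ jb\ln\ln n&\text{in case (R)},\end{cases}
\qquad r_n=\frac{j^2\pi^2s_n^2}{2\mu}\,\frac n{(\ln n)^3}.
\]

\begin{thm}\label{main}
Let Assumptions \ref{A1} and \ref{A4} hold. Then $M_n/r_n$ is tight in $(0,\infty)$. In case \textup{(A)},
\[
\Q\big(M_n>k|\ln\alpha|\,r_n\big)\Rightarrow\Ber(\alpha^k)\qquad\text{for every integer }k\ge1.
\]
In case \textup{(R)},
\[
\Q(M_n>xr_n)\Rightarrow\Ber(e^{-x})\qquad\text{for every }x>0.
\]
\end{thm}

\begin{thm}\label{as}
Let Assumptions \ref{A1} and \ref{A4} hold. For $P$-a.e.\ $\w$,
\begin{align}
\lim_{n\to\infty}\Q\big(n/(\ln n)^\beta\le M_n\le x\,r_n\ln\ln n\big)&=1&&\text{if $\beta>4$ and $x>1$},\label{as1}\\
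\limsup_{n\to\infty}\Q\big(M_n>x\,r_n\ln\ln n\big)&=1&&\text{if }x<1,\label{as2}\\
\limsup_{n\to\infty}\Q\big(M_n<n/(\ln n)^\beta\big)&=1&&\text{if }\beta<4.\label{as3}
\end{align}
Moreover,
\begin{equation}\label{ret}
\ln P_\w(X_{2n}=0)=n\ln(4pq)-(1+o(1))\frac{j^2\pi^2s_n^2}4\,\frac n{(\ln n)^2}.
\end{equation}
\end{thm}

\begin{rem}
For $\beta<3$, the probability in \eqref{conj} thus tends to $0$ almost surely. For $3<\beta<4$ it tends to $1$ in probability, but not almost surely. In case (A), formula \eqref{ret} was proved in \cite{GP}, under the extra condition on the support when $p>1/2$.
\end{rem}

We prepare for the proofs by describing $\lambda$ through a Pr\"ufer phase. Let
\[
\theta_n=\frac{j\pi s}{2\ln n},\qquad V_x=1-\trho_x=\frac{\w_x-p}{q\w_x}\in[0,1).
\]
Then $\tau_n=\theta_n^2/\ln n$. By Assumption \ref{A4}, and Karamata's Abelian theorem in case (R),
\begin{equation}\label{cost}
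-\ln P(V_0\le1/\chi)\sim-\ln E_Pe^{-\chi V_0}\sim s\qquad\text{whenever }\chi=(\ln n)^{j+o(1)}.
\end{equation}

Let $\theta\in[\theta_n/2,2\theta_n]$. The matrix $H_{[1,k]}$ is diagonally similar to the matrix with entries $\w_x/2p$ at $(x,x+1)$ and $(1-\w_x)/2q$ at $(x,x-1)$. Consider therefore the solution of
\[
\frac{\w_x}{2p}f_{x+1}+\frac{1-\w_x}{2q}f_{x-1}=f_x\cos\theta,\qquad f_0=0,\quad f_1=1.
\]
Here $f_{x+1}$ is a positive multiple of $\det(\cos\theta-H_{[1,x]})$. By Sylvester's criterion, $\|H_{[1,k]}\|<\cos\theta$ if and only if $f_2,\dots,f_{k+1}$ are positive. Set $\vf_0=0$. As long as $f_x>0$, define $\vf_x\in(0,\pi)$ by $f_{x+1}/f_x=\sin(\vf_x+\theta)/\sin\vf_x$. Substituting
\[
f_{x+1}/f_x=\cos\theta+\sin\theta\cot\vf_x,\qquad f_{x-1}/f_x=\cos\theta-\sin\theta\cot(\vf_{x-1}+\theta)
\]
into the equation, we find
\begin{equation}\label{pru}
\cot\vf_x=(1-V_x)\cot(\vf_{x-1}+\theta)+V_x\cot\vf_*,\qquad\text{where }\cot\vf_*=(p-q)\cot\theta .
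\end{equation}
Thus $\vf_x$ is an increasing function of $\vf_{x-1}$, and it lies between $\vf_{x-1}+\theta$ and $\vf_*$. Note that $\pi-\vf_*\to j\pi/2$ and that $1+\cot\vf_*$ is of order $\theta^{1-j}$. We say that the phase \emph{exits} at the first $x$ with $\vf_x\ge\pi-\theta$. Then
\begin{equation}\label{exit}
\lambda([1,k])\le-\ln\cos\theta\quad\Longleftrightarrow\quad\text{the phase exits by time }k.
\end{equation}

Let $K=\ln\ln n$. Call an interval $J$, possibly empty, \emph{flat} if $\sum_{x\in J}V_x\le K\theta_n^j|J|$.

\begin{lem}\label{flat}
The following hold, with deterministic error terms which in \textup{(a)} and \textup{(b)} depend only on $n$.
\begin{itemize}
\item[\textup{(a)}] $P(J\text{ is flat})\le e^{-(1-o(1))s|J|}$.
\item[\textup{(b)}] Run \eqref{pru} from any value $\vf_u\in[0,\pi)$, and suppose that it has not exited before time $v$. Then $(u,v]$ contains a flat interval $J$ with $\vf_v\le(\vf_u\vee\vf_*)+\theta|J|+o(1)$.
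\item[\textup{(c)}] If $\theta/\theta_n\to z$, then $N_n(-\ln\cos\theta)=n^{-1/z+o(1)}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from Chebyshev's inequality and \eqref{cost} with $\chi=K^{-2}\theta_n^{-j}$.

For (b), let $\delta=K^{-1/4}$. We may assume that $\vf_v>(\vf_u\vee\vf_*)+2\delta$. Let $v'$ be the first time after $u$ at which the phase is at least $\vf_v-\delta$. Let $u'$ be the last time before $v'$ at which it is at most $(\vf_u\vee\vf_*)+\delta$, and put $J=(u',v']$. For $x\in J$ and $\vf'=\vf_{x-1}+\theta$ we have $\vf_*+\delta\le\vf_x\le\vf'\le\pi-\delta/2$. Hence
\[
\vf'-\vf_x\ge c\delta^2(\cot\vf_x-\cot\vf')=c\delta^2V_x(\cot\vf_*-\cot\vf')\ge c\delta^3\theta^{1-j}V_x .
\]
Summing over $J$ gives $0\le\vf_{v'}-\vf_{u'}\le\theta|J|-c\delta^3\theta^{1-j}\sum_{x\in J}V_x$. So $J$ is flat and has the required length.

By (b), an exit by time $\Gamma$ requires a flat subinterval of $[1,\Gamma]$ of length at least $(j\pi/2-o(1))/\theta\sim(\ln n)/(zs)$. Since $\Gamma$ has second moment at most $2m^2$, part (a) gives the upper bound in (c). For the lower bound, note that $\vf_x\ge(x\theta)\wedge\vf_*$ in every environment. Once the phase is at least $\vf_*$, differentiating \eqref{pru} in $V_x$ shows that
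\[
\vf_{x-1}+\theta-\vf_x\le2V_x(1+\cot\vf_*)\qquad\text{if }V_x\le1/2.
\]
A site with $V_x\le\theta^j/K$ therefore advances the phase by $(1-o(1))\theta$. A run of $(j\pi/2+o(1))/\theta$ such sites after time $\lceil\pi/2\theta\rceil$ forces an exit by time $O(1/\theta)=o(m)$. By \eqref{cost}, this run has probability $n^{-1/z+o(1)}$.
\end{proof}

We need to compare $N_n$ at arguments which differ by a multiple of $\tau_n$. We first compute the cost of a small loss of phase in the middle of a crossing. We then show that such a loss is equivalent to a small change of $\theta$.

Let $\mathcal X=\{|\ln\alpha|\}$ in case (A), and $\mathcal X=(0,\infty)$ in case (R). For real $k$, let $h(k)=E_P(1-1/m)^\zeta$, where $\zeta$ is the exit time of \eqref{pru} started from $(3\pi/4+k\theta)\vee\vf_*$. The function $h$ is non-decreasing.

\begin{lem}\label{harm}
If $\theta\sim\theta_n$ and $x\in\mathcal X$, then $h(k-x/s)/h(k)\to e^{-x}$ uniformly in $k\in[0,1]$.
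\end{lem}

\begin{proof}
In the coordinate $k$, one step of the chain is $k\mapsto k+1-Y$, where $Y=Y(k,V)\ge0$ is increasing in $V$ and vanishes at $V=0$. Let $k_0=\theta^{-1/4}$ and $D=(1+\cot\vf_*)/2\theta$, which is of order $\theta^{-j}$. Expanding \eqref{pru} at $3\pi/4$ gives
\begin{equation}\label{lin}
Y\wedge3k_0=(DV)\wedge3k_0+O(\theta^{1/2})\qquad\text{for }|k|\le k_0 .
\end{equation}

We begin with a rough estimate. The convex function $\Xi(u)=\ln E_Pe^{u(1-DV)}$ satisfies $\Xi(zs)=(z-1+o(1))s$ for fixed $z>0$, by \eqref{cost}. So it has a root $\bar s\sim s$. For $s_\pm=\bar s(1\pm1/k_0)$, convexity and the value of $\Xi(\bar s/2)$ give $\pm\Xi(s_\pm)\ge s/2k_0$. Since $s\theta^{1/2}$, $e^{-sk_0}$ and $1/m$ are all $o(s/k_0)$, \eqref{lin} implies
\[
E_Pe^{s_-(1-Y)}\le1\le(1-1/m)E_Pe^{s_+(1-Y)}\qquad\text{for }|k|\le k_0 .
\]
Let $-k_0/2\le k<k'\le k_0/2+1$. Let $T$ be the first time at which the chain started from $k$ is at least $k'$, and put $f(k,k')=E_P(1-1/m)^T$. Then
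\[
f(k,k')h(k')\le h(k)\le f(k,k')h(k'+1).
\]
Optional stopping when the chain leaves the real interval $[-k_0,k')$ gives
\[
\tfrac12e^{s_+(k-k'-1)}\le f(k,k')\le e^{s_-(k-k')}+me^{s_-(1-k_0-k')}\le2e^{s_-(k-k')}.
\]
The term containing $m$ accounts for paths which fall below $-k_0$. Such a path must later climb from $[-k_0,1-k_0)$ to $k'$ without falling below $-k_0$ again. We sum over the starting time $i$ of this climb, with weight $(1-1/m)^i$. The lower bound on $f$ shows in particular that $h(k'+1)\le e^{Cs}h(k')$ for $|k'|\le k_0/2$. Altogether,
\begin{equation}\label{rough}
h(k)=h(k')\,e^{\bar s(k-k')+O(s)}\qquad\text{for }|k|,|k'|\le k_0/2 .
\end{equation}

In case (A), conditioning on one step from $k-1$ gives
\[
(1-1/m)\alpha h(k)\le h(k-1)\le P(Y\le\sqrt{k_0})\,h(k)+h(k-\sqrt{k_0}).
\]
By \eqref{lin} and \eqref{rough}, the right side is $(\alpha+o(1))h(k)$. This proves the lemma in case (A).

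In case (R) we condition on $d=\lfloor\sqrt{k_0}\rfloor$ steps. Let $S=D(V_1+\dots+V_d)$ and $\bar h(k)=E_Ph(k+d-S)$, and let $|k|\le2$. If $S\le k_0/4$, then by \eqref{lin} the chain moves in $d$ steps from $k$ to $k+d-S+o(1/s)$. If $S>k_0/4$, then by monotonicity in the $V_i$ it ends below $-k_0/5$. Moreover $h(-k_0/5)=o(h(-2))$ by \eqref{rough}. Therefore
\[
(1-o(1))\,\bar h(k-o(1/s))\le h(k)\le(1+o(1))\,\bar h(k+o(1/s)).
\]
By monotonicity it suffices to prove the lemma for $\bar h$, for all $x>0$ and uniformly in $|k|\le3/2$.

Let $\tilde P$ have density $e^{\bar s(d-S)}$ with respect to $P$. Under $\tilde P$ the variables $U_i=\bar sDV_i$, $i\le d$, are i.i.d. By Karamata's theorem their Laplace transform tends to $(1+z)^{-b}$, so their law tends to the Gamma$(b)$ law. If $\tilde P(A)\le e^{-cd}$, then \eqref{rough} and $s=o(d)$ give
\begin{equation}\label{atyp}
E_P[h(k+d-S);A]\le e^{Cs-cd}h(k)+h(-k_0/5)=o(h(-2)).
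\end{equation}

We now change the value of one variable, in the spirit of Kesten's proof of the ratio limit theorem for self-avoiding walks \cite{Ke63}. Fix a small $\eta\in(0,x)$. Consider the real intervals $I_0=[1,1+\eta]$ and $I_1=I_0+x$. Let $Z_0,Z_1$ count the $U_i$ lying in them, and let $p_l=P(U_1\in I_l)$ and $\tilde p_l=\tilde P(U_1\in I_l)$. The $\tilde p_l$ have positive limits, and $\tilde p_1/\tilde p_0=e^{-x+O(\eta)}p_1/p_0$. Call $(i_0,i_1)$ typical if $|i_l-d\tilde p_l|\le\eta d\tilde p_l$ for $l=0,1$. For a typical pair,
\[
\frac{P(Z_0=i_0-1,\ Z_1=i_1+1)}{P(Z_0=i_0,\ Z_1=i_1)}=\frac{i_0}{i_1+1}\,\frac{p_1}{p_0}=e^{x+O(\eta)}.
\]
The conditional laws of $\bar sS$ given these two events can be coupled so that the first variable exceeds the second by an amount between $x-\eta$ and $x+\eta$. Sum over the typical pairs, and discard the remaining values of $(Z_0,Z_1)$ by Hoeffding's inequality and \eqref{atyp}. For large $n$ this gives
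\[
e^{x-C\eta}\,\bar h\big(k-(x+\eta)/\bar s\big)\le\bar h(k)\le e^{x+C\eta}\,\bar h\big(k-(x-\eta)/\bar s\big),
\]
with an absolute constant $C$. Applying this with $x\pm2\eta$ in place of $x$ and letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{prop}\label{ratio}
Let $t\sim\theta_n^2/2$, $x\in\mathcal X$ and $0<\e<x$. Then
\[
\limsup_{n\to\infty}\frac{N_n(t-(x+\e)\tau_n)}{N_n(t)}\le e^{-x}\le\liminf_{n\to\infty}\frac{N_n(t-(x-\e)\tau_n)}{N_n(t)} .
\]
\end{prop}

\begin{proof}
Write $t=-\ln\cos\theta$, so that $\theta\sim\theta_n$. The event $A=\{\lambda([1,\Gamma])\le t\}$ has probability $n^{-1+o(1)}$, by Lemma \ref{flat}(c). Let $\sigma$ be the first time at which the phase with angle $\theta$ is at least $3\pi/4$. Then $\vf_\sigma\le3\pi/4+\theta$, and $\sigma<\Gamma$ on $A$.

On $\{\sigma\le\Gamma\}$, let $\Lambda(w)$ be the largest eigenvalue of the matrix obtained from $H_{[1,\Gamma]}$ by placing $-w\,\w_\sigma\sin\theta/2p$ in position $(\sigma,\sigma)$. The function $\Lambda$ is convex and non-increasing. For any angle $\vartheta$, the new entry changes the recursion \eqref{pru} only by adding $w\sin\theta/\sin\vartheta$ to $\cot\vf_\sigma$. As in \eqref{exit}, $\Lambda(w)\ge\cos\vartheta$ if and only if the modified phase exits by time $\Gamma$.

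For fixed $y>0$ put $w_y=2y\theta/s$ and $A_y=\{\sigma\le\Gamma,\ \Lambda(w_y)\ge\cos\theta\}\subset A$. With $\vartheta=\theta$ and $w=w_y$, the modification lowers $\vf_\sigma$ by $(y+o(1))\theta/s$. We apply the strong Markov property at $\sigma$, the lack of memory of $\Gamma$, and Lemma \ref{harm}. This gives
\begin{equation}\label{kick}
\limsup_{n\to\infty}\frac{P(A_{x+\e/2})}{P(A)}\le e^{-x}\le\liminf_{n\to\infty}\frac{P(A_{x-\e/2})}{P(A)} .
\end{equation}

It remains to find the slope of $\Lambda$. Fix a small $\eta>0$. Let $\mathcal G$ be the event that any two disjoint flat subintervals of $[1,\Gamma]$ have total length at most $(j\pi/2+\eta^2)/\theta$. By Lemma \ref{flat}(a), $P(\mathcal G^c)\le Cm^4n^{-1-c\eta^2}=o(P(A))$. We now work on $A\cap\mathcal G$.

Let $L_-$ and $L_+$ be the lengths of the longest flat subintervals of $[1,\sigma]$ and $(\sigma,\Gamma]$. Lemma \ref{flat}(b) gives $\vf_*+\theta L_-\ge3\pi/4-o(1)$ and $\theta L_+\ge\pi/4-o(1)$. Since $\mathcal G$ occurs, it follows that
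\[
\vf_*+\theta L_-=3\pi/4+O(\eta^2),\qquad\theta L_+=\pi/4+O(\eta^2).
\]
Let $|w|,|z|\le\eta$, and run the modified recursion with $\vartheta=(1+z)\theta$. By Lemma \ref{flat}(b), until the extra term is added the phase is at most $3\pi/4+z\theta L_-+O(\eta^2)$. Just afterwards it is at most $3\pi/4+z\theta L_--w/2+O(\eta^2)$. By Lemma \ref{flat}(b) again, up to time $\Gamma$ it is at most
\[
\pi+zj\pi/2-w/2+O(\eta^2).
\]
So there is no exit if $z=w/(j\pi)-C\eta^2$ with a large absolute constant $C$. Since $\Lambda(0)\ge\cos\theta$, we obtain
\[
\Lambda(w)\le\Lambda(0)-\theta^2\big(w/(j\pi)-C\eta^2\big)\qquad\text{for }|w|\le\eta .
\]
By convexity, for $0<w\le\eta$,
\[
\frac{\Lambda(0)-\Lambda(-\eta)}\eta\le\frac{\Lambda(w)-\Lambda(0)}w\le\frac{\Lambda(\eta)-\Lambda(0)}\eta .
\]
The last two displays show that the middle quotient is $-(1+O(\eta))\theta^2/(j\pi)$. In particular,
\[
\Lambda(0)-\Lambda(w_y)=(1+O(\eta))\,y\tau_n\qquad\text{on }A\cap\mathcal G .
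\]
Recall that $\Lambda(0)=e^{-\lambda([1,\Gamma])}$. For small $\eta$ and large $n$ we therefore have
\begin{gather*}
\mathcal G\cap\{\lambda([1,\Gamma])\le t-(x+\e)\tau_n\}\subset A_{x+\e/2},\\
\mathcal G\cap A_{x-\e/2}\subset\{\lambda([1,\Gamma])\le t-(x-\e)\tau_n\}.
\end{gather*}
The proposition now follows from \eqref{kick}.
\end{proof}

With this ratio limit in hand we can prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
In \eqref{scal} take $t_n=\inf\{t:N_n(t)\ge1/r_n\}$, so that $\nu_n(0-)\le1\le\nu_n(0)$. By Lemma \ref{flat}(c), $t_n\sim\theta_n^2/2=\frac12\tau_n\ln n$. Proposition \ref{ratio} applies to every sequence $t\sim t_n$, so it holds uniformly for $t=t_n+u\tau_n$ with $|u|\le2\sqrt{\ln n}$. Iterating it, we find that for every $\e>0$ and all large $n$,
\begin{equation}\label{nu}
|\ln\nu_n(u)-u|\le C+\e|u|\qquad\text{for }|u|\le\sqrt{\ln n}.
\end{equation}
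Since $\nu_n$ is monotone and $n/r_n=O((\ln n)^3)$, this implies \eqref{far}.

By \eqref{nu} and Helly's theorem, every subsequence has a further subsequence to which Proposition \ref{poi} applies. This proves tightness. By Proposition \ref{ratio}, for $x\in\mathcal X$ every limit $\nu$ satisfies $\nu(u-x)=e^{-x}\nu(u)$ for almost all $u$. The same then holds when $x$ is a positive integer multiple of an element of $\mathcal X$. For such $x$,
\[
g_\nu(x)=e^{-x}\int_\R\Phi'(w)e^{-\Phi(w)}\,dw=e^{-x}.
\]
This value does not depend on the subsequence, so the convergence holds along the full sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
Write $r=r_{2^k}$ and $\xi=\xi_{2^k}$, and intersect all intervals with $[-2^k,2^k]$. By \eqref{comp} and \eqref{nu}, uniformly for $|I|\ge k^{-3}r$ and $|u|\le10\ln k$,
\begin{equation}\label{bc}
P(\xi(I)\le u)\le k^{o(1)}e^u\frac{|I|}r+4^{-k},\qquad P(\xi(I)>u)\le\exp\Big\{-k^{o(1)}e^u\frac{|I|}r\Big\}+4^{-k}.
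\end{equation}
Fix $\e\in(0,1/4)$. By the Borel--Cantelli Lemma, almost surely for large $k$,
\begin{equation}\label{env}
\xi([0,r])\le\e\ln k,\qquad\xi([-e^ir,e^ir])\ge-i-(1+\e)\ln k\quad\text{for all integers }i\in[-2\ln k,4\ln k].
\end{equation}
For $2^{k-1}<n\le2^k$ we have $\Psi_n(I)=2nt_{2^k}+\mu r'\big(\xi(I)+|I|/r'\big)$, where $r'=2^{-k}nr\sim r_n$. The largest interval in \eqref{env} contains $[-n,n]$. So \eqref{lb} and \eqref{ub} give $\ln P_{\hw}(X_{2n}=0)=-2nt_{2^k}+O(r_n\ln k)$, which proves \eqref{ret}.

Let $i$ be the least integer with $i\ge-2\ln k$ and $|\Ran|\le e^ir$. By \eqref{env}, and \eqref{min} with $J=[0,r]$, with $\Q$-probability tending to $1$ we have
\[
(1-\e)|\Ran|/r_n-i\le(1+3\e)\ln k .
\]
This forces $i\ge-(1+3\e)\ln k$, and hence $|\Ran|\ge k^{-1-3\e}r/e$. It also gives $|\Ran|=O(r_n\ln k)$. Thus $i\le\ln\ln k+C$, and so $|\Ran|\le(1+C\e)r_n\ln k$. Since $M_n<|\Ran|\le2M_n+1$ and $\ln k\sim\ln\ln n$, this proves \eqref{as1}.

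For the remaining claims take $n=2^k$, and let $z_k$ be either of the sequences $(1-4\e)\ln k$ and $k^{-1+4\e}$. Put $I_k=[(1-\e)z_kr,z_kr]$ and
\[
A_k=\{\xi(I_k)\le-\ln z_k-(1-\e)\ln k\}.
\]
Let $A_k'$ be the event that one of the two components of $[-2r\ln k,2r\ln k]\setminus I_k$ has $\xi\le-2\e\ln k$. By \eqref{bc}, $P(A_k)=k^{-1+\e+o(1)}$ and $P(A_k')\le k^{-2\e+o(1)}$. The $I_k$ are eventually disjoint, so $A_k$ occurs infinitely often. Since $A_k$ and $A'_k$ are independent, $A_k\cap A_k'$ occurs only finitely often. We restrict to the infinitely many $k$ for which $A_k\setminus A_k'$ occurs.

Let $z_k=(1-4\e)\ln k$. Then $J=[0,z_kr]$ has $\xi(J)+|J|/r\le-3\e\ln k$, while every interval inside $(-(1-\e)z_kr,(1-\e)z_kr)$ has $\xi>-2\e\ln k$. So \eqref{min}, used with a sufficiently small parameter, forces $M_n\ge(1-\e)z_kr$. This proves \eqref{as2}.

Let $z_k=k^{-1+4\e}$. Then $J=[0,2z_kr]$ has $\xi(J)\le-3\e\ln k$. By \eqref{as1} we may assume that $\Ran\subset[-2r\ln k,2r\ln k]$. The short interval $B\subset\Ran$ given by Lemma \ref{loc} either lies in $J$ or misses $I_k$. In both cases $\lambda(B)\ge\lambda(J)$, and so $\xi(\Ran)\ge\xi(J)-C/k$. Since $1/k=o(z_k)$, \eqref{min} forces $|\Ran|\le3z_kr=n(\ln n)^{-4+4\e+o(1)}$. This proves \eqref{as3}.
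\end{proof}

\section{Further Remarks}\label{secfurther}

Theorem \ref{main} has two restrictions. In case (A) it gives the limit only at integer points, and without an atom it requires a regular tail. We show that neither can be dropped. The first reflects the periodic amplitudes of Lifshitz tails observed by Nieuwenhuizen and Luck \cite{NL}.

\begin{prop}
There is a two-valued non-nestling law for which $E_P\Q(M_n>\frac12|\ln\alpha|\,r_n)$ does not converge.
\end{prop}

\begin{proof}
Let $p=3/4$. Let $\trho_0=1$ with probability $\alpha$ and $\trho_0=\varrho$ otherwise, where $\alpha$ and $\varrho$ are small. For $\theta\sim\theta_n$ put $L=(\pi-\vf_*)/\theta-1=\pi/\theta-3+o(1)$. A run of at least $L$ sites with $V_x=0$ after time $3$ forces an exit. If $\varrho$ is small enough, \eqref{pru} shows that a site with $V_x>0$ and $\vf_{x-1}+\theta\le\pi-\theta/16$ has $\vf_x\le\vf_*+\theta/16$. So an exit requires a run of at least $L-1/8$ sites with $V_x=0$. Hence, for large $n$,
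\[
\tfrac12\alpha^{\lceil L\rceil}\le N_n(-\ln\cos\theta)\le\alpha^{\lceil L-1/8\rceil}.
\]
Increasing $-\ln\cos\theta$ by $su\tau_n$ decreases $L$ by $u+o(1)$. For any $d>0$ there are a subsequence and integers $k_n$ with $sr_n\alpha^{k_n}\to d$. Along a further subsequence $\nu_n\to\nu$, where, after a translation of the argument which does not affect $g_\nu$,
\[
\tfrac d2\,\alpha^{-\lfloor u\rfloor}\le s\nu(su)\le d\,\alpha^{-\lfloor u+1/8\rfloor}.
\]

Measure both coordinates of $\Pi$ in units of $s$. If $d=1$, then with probability at least $(1-e^{-1/4})/e$ there is a point with $u\le0$ and $\frac12<|z|<\frac34$, and no point with $u\le\frac34$ and $|z|\le\frac12$. Thus $g_\nu(s/2)\ge(1-e^{-1/4})/e$. If $d=\alpha^{-1/2}$, the mean number of points with $u+|z|\le\frac18$ is at least $d/8$, while the mean number of those which also have $|z|>\frac12$ is $O(\alpha^{1/2})$. Thus $g_\nu(s/2)=O(\alpha^{1/2})$. For small $\alpha$ the two subsequential limits differ.
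\end{proof}

Gantert and Peterson \cite[Remark 3.2]{GP} suggested that some upper bound of the form $n/(\ln n)^\gamma$ should persist when $\w_{\min}=1/2$ and $\alpha=0$. Theorem \ref{as} confirms this in case (R), for every $\gamma<3$. For general laws, however, no $\gamma>0$ is possible.

\begin{prop}
Let $p\in[1/2,1)$ and $\e_n\to0$. There is a law satisfying Assumptions \ref{A1} and \ref{A2}, with $\w_{\min}=p$, such that $\limsup_{n\to\infty}E_P\Q(M_n>\e_nn)=1$.
\end{prop}

\begin{proof}
We may assume that $\e_n\ge1/n$. The law will be supported on the values $v_k=p+q2^{-k}$, $k\ge1$. We choose their masses $\eta_k\in(0,2^{-k}]$ inductively for $k\ge2$, and give the remaining mass to $v_1$. Note that $H$ and $\lambda$ make sense for every finite word in these values.

Suppose that the masses up to $\eta_k$ have been chosen. Every word in $v_1,\dots,v_k$ has
\[
\lambda\ge\lambda_k:=\tfrac12\ln\frac{pq}{v_k(1-v_k)},
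\]
by the bound $\|H_I\|\le1$ with $v_k$ in place of $p$. A long run of $v_{k+1}$ has $\lambda<\lambda_k$. Among the words in $v_1,\dots,v_{k+1}$ with $\lambda<\lambda_k$, choose a word $\mathsf w$ with the least number $d\ge1$ of letters $v_{k+1}$. Fix an integer $L$ with $e^{-\lambda_k}<(1-1/L)e^{-\lambda(\mathsf w)}$. Cutting every $L$-th edge and averaging the quadratic form over the $L$ possible shifts shows that every interval $I$ contains an interval $B$ with $|B|\le L$ and $\|H_B\|\ge(1-1/L)\|H_I\|$.

For a large $n$, set $\eta_{k+1}=(n\sqrt{\e_n})^{-1/d}$, and require the later masses to have sum at most $n^{-2}$. With probability $1-o(1)$ as $n\to\infty$, the following both hold. The word $\mathsf w$ occurs in $[0,\e_n^{1/4}n]$. The interval $I=[-\e_nn,\e_nn]$ contains no later letter, and any $L$ consecutive sites of $I$ contain fewer than $d$ letters $v_{k+1}$. On this event ellipticity gives $H^{2n}(0,0)\ge e^{-2n\lambda(\mathsf w)-o(n)}$, while $\|H_I\|\le e^{-\lambda_k}/(1-1/L)$. Hence $\Q(M_n\le\e_nn)=H_I^{2n}(0,0)/H^{2n}(0,0)$ is exponentially small. Choose $n\ge k$ so large that $\eta_{k+1}$ meets all earlier requirements and $E_P\Q(M_n>\e_nn)\ge1-1/k$.
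\end{proof}

We have not treated laws which are regular near $\w_{\min}$ but thinner than every power, such as $P(\w_0\le\w_{\min}+v)=e^{-1/v}$ for small $v$. For these \eqref{cost} fails, and the order of $M_n$ remains open.

\end{document}
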